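\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Counting Representations of Unity by Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhtari proved that an irreducible integral binary form of degree $n\geq 3$ and sufficiently large discriminant takes the values $\pm1$ at no more than $11n-2$ integer points, counted up to sign. We give a short, self-contained proof of this theorem and of its refinement in terms of the number of real roots. The proof uses neither linear forms in logarithms nor the geometry of the unit lattice. It treats all degrees at once and yields the bound $8n-2$.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Consider a binary form $F\in\mathbb{Z}[x,y]$, irreducible over $\mathbb{Q}$, of degree $n\geq3$ and discriminant $D$. Write $n=r+2s$, where $r$ is the number of real roots of $F(x,1)$. By a \emph{solution} we mean a pair of integers satisfying
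\begin{equation}\label{thue}
|F(x,y)|=1,
\end{equation}
with $(x,y)$ and $(-x,-y)$ identified. Akhtari \cite[Theorem 1.1]{Akh} showed that if $|D|$ exceeds an effectively computable constant $D_0(n)$, then the number of solutions is at most $11n-2$, and also at most $11r+4s-1$. Our purpose is to give a simple proof of this result, in the following stronger form.

\begin{thm}\label{main}
If $|D|>D_0(n)=2^{111n(n-1)}$, then equation \eqref{thue} has at most $8r+4s-2$ solutions. In particular, it has at most $8n-2$ solutions.
\end{thm}

We have not tried to optimize $D_0$. A smaller numerical value is quoted in a remark following the theorem in \cite{Akh}, and we make no claim about that value.

The finiteness of the set of solutions is due to Thue \cite{Thu}. Evertse \cite{Eve} bounded its size in terms of $n$ alone, and Bombieri and Schmidt \cite{BoS} found a bound linear in $n$. Their method was refined by Stewart \cite{Ste} and by Evertse and Gy\H{o}ry \cite{EG}, who obtained $6n$ for $n>400$ and large $|D|$. Akhtari \cite{Akh2} later lowered her bound to $9r+4s$ for $n\geq5$. Recently Chudnovsky \cite{Chu} obtained, for large $|D|$, the bound $s+2$ when $r=0$ and $n\geq6$, and the bound $3(r+s)$ for $n\geq4$ from the $abc$ inequality for number fields of bounded degree. Sharper results for cubic forms may be found in \cite{Ben, Oka, Chu2}.

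The proofs in \cite{Akh, Akh2} sort the solutions into three ranges of $y$. In the top range they attach to $F$ a curve in logarithmic space, following Okazaki \cite{Oka}. They then study its position relative to the unit lattice, derive an exponential gap principle, and compare this with Matveev's estimate \cite{Mat} for linear forms in logarithms.

We use no ranges of $y$. We ask only whether $x/y$ lies nearer to some root than half the distance from that root to the others. Solutions for which it does not are counted by a telescoping product. Those for which it does are counted by the classical gap principle and the fact that a nonzero algebraic integer has norm at least $1$ in absolute value.

The tools have well-known sources. The normalization in Section \ref{EF} and the telescoping product in Section \ref{RS} are due to Bombieri and Schmidt \cite{BoS}, and are also used in \cite{Ste, Akh, Chu}. Controlling the distances between roots by the discriminant goes back to Mahler \cite{Mah}, and is combined with that product in \cite{Chu} as well. The gap principle of Section \ref{GP} is of the type used by Lewis and Mahler \cite{LM}. Section \ref{PA} adapts the argument by which Beukers and Schlickewei \cite{BeS} compare two solutions of $X+Y=1$ through identities $z^{2m}P(z)+(1-z)^{2m}Q(z)=R(z)$. That argument descends from the hypergeometric method of Thue and Siegel, which Evertse \cite{Eve2} applied to unit equations and Thue--Mahler equations. What we add is the division of the solutions just described, and the observation that a single number $K$ attached to a root governs the discriminant, the gap principle and the Pad\'e argument together. No result from these papers is assumed.

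\section{Equivalent Forms}\label{EF}

Call two forms \emph{equivalent} if they differ by a substitution in $GL_2(\mathbb{Z})$ and possibly a sign. Equivalence preserves irreducibility, $D$, $r$, $s$ and the number of solutions. We may suppose that \eqref{thue} has a solution. Its coordinates are coprime, so a substitution moves it to $(1,0)$. Hence $F$ is equivalent to a monic form, and we may take
$$
F(x,y)=\prod_{i=1}^n(x-\alpha_iy),\qquad |D|=\prod_{i\neq j}|\alpha_i-\alpha_j|.
$$
Here and below, products over $i\neq j$ run over ordered pairs. The \emph{Mahler measure} of $F$ is
$$
M=\prod_{i=1}^n\max(1,|\alpha_i|).
$$
Only finitely many monic integral forms of degree $n$ have measure below a given bound. We may therefore assume, for the rest of the paper, that \emph{no monic form equivalent to $F$ has measure less than $M$}.

We set the solution $(1,0)$ aside. Every other solution is taken with $y>0$. Distinct such solutions give distinct fractions, so that
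\begin{equation}\label{farey}
\frac1{yy'}\leq\Bigl|\frac xy-\alpha_i\Bigr|+\Bigl|\frac{x'}{y'}-\alpha_i\Bigr|\qquad(1\leq i\leq n).
\end{equation}
To a solution with $y>0$ we attach the numbers
$$
\beta_i=\beta_i(x,y)=\frac1{y(x-\alpha_iy)}=\frac{1}{y^2(x/y-\alpha_i)}\qquad(1\leq i\leq n).
$$

\begin{lemma}\label{beta}
The differences $\beta_i-\beta_j$ are algebraic integers, and
$$
\prod_{i\neq j}|\beta_i-\beta_j|=|D|,\qquad \prod_{i=1}^n(1+|\beta_i|)\geq M.
$$
\end{lemma}

\begin{proof}
Choose integers $u,v$ with $xv-yu=1$ and $0\leq v<y$. Then $(u-\alpha_iv)/(x-\alpha_iy)=v/y-\beta_i$, and so
$$
F(xX+uY,\,yX+vY)=\pm\prod_{i=1}^n\Bigl(X-\Bigl(\beta_i-\frac vy\Bigr)Y\Bigr).
$$
The product on the right is a monic form equivalent to $F$. Hence its roots $\beta_i-v/y$ are algebraic integers, its discriminant is $D$, and its measure is at least $M$. Finally, $\max(1,|\beta_i-v/y|)\leq1+|\beta_i|$.
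\end{proof}

\section{Steps of the Proof of Theorem \ref{main}}\label{SoP}

Put $d_i=\min_{j\neq i}|\alpha_i-\alpha_j|$.

\medskip
\textbf{Definition.} A solution $(x,y)$ with $y>0$ is \emph{close} to $\alpha_i$ if $|x/y-\alpha_i|<d_i/2$. It is \emph{remote} if it is close to no root.
\medskip

No solution is close to a non-real root $\alpha_i$, because
$$
|x/y-\alpha_i|\geq|\operatorname{Im}\alpha_i|=\tfrac12|\alpha_i-\bar\alpha_i|\geq d_i/2.
$$
We will prove the next two propositions in Sections \ref{RS} and \ref{PA}, respectively.

\begin{prop}\label{remote}
If $|D|>18^{n(n-1)}$, then there are at most $2n-3$ remote solutions.
\end{prop}

\begin{prop}\label{close}
If $|D|>2^{111n(n-1)}$, then at most $6$ solutions are close to any given root.
\end{prop}

Counting $(1,0)$ as well, we obtain at most
$$
1+(2n-3)+6r=8r+4s-2
$$
solutions, which is Theorem \ref{main}.

\section{Remote Solutions}\label{RS}

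\begin{lemma}\label{tele}
Let $\mathfrak X$ be a set of $k$ remote solutions. For each $i$,
$$
\prod_{(x,y)\in\mathfrak X}\bigl(1+|\beta_i(x,y)|\bigr)\leq\frac{3^k}{\min(1,d_i)}.
$$
\end{lemma}

\begin{proof}
A solution with $|\beta_i|\leq2$ contributes a factor at most $3$. List the others, if there are any, as $(x_1,y_1),\ldots,(x_l,y_l)$ with $y_1\leq\cdots\leq y_l$, and put $b_t=|\beta_i(x_t,y_t)|>2$. For $t<l$, inequality \eqref{farey} gives
$$
\frac1{y_ty_{t+1}}\leq\frac1{b_ty_t^2}+\frac1{b_{t+1}y_{t+1}^2}\leq\frac1{b_ty_t^2}+\frac1{2y_ty_{t+1}},
$$
whence $b_t\leq2y_{t+1}/y_t$. The last solution is remote, so $b_l\leq2/(d_iy_l^2)$. Since $1+b_t\leq\frac32b_t$, we obtain
$$
\prod_{t=1}^l(1+b_t)\leq3^l\,\frac{y_l}{y_1}\cdot\frac1{d_iy_l^2}\leq\frac{3^l}{d_i},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{remote}]
Suppose that there are $2n-2$ distinct remote solutions. Multiplying the inequality of Lemma \ref{beta} over them and applying Lemma \ref{tele} for each $i$, we get
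\begin{equation}\label{upperM}
M^{2n-2}\prod_{i=1}^n\min(1,d_i)\leq 9^{n(n-1)}.
\end{equation}
On the other hand,
$$
\frac{|D|}{2^{n(n-1)}M^{2n-2}}=\prod_{i=1}^n\prod_{j\neq i}\frac{|\alpha_i-\alpha_j|}{2\max(1,|\alpha_i|)\max(1,|\alpha_j|)}\leq\prod_{i=1}^n\min(1,d_i),
$$
because every factor is at most $1$, and each inner product has a factor at most $d_i$. Together with \eqref{upperM}, this gives $|D|\leq18^{n(n-1)}$.
\end{proof}

\section{Gap Principle}\label{GP}

We now fix a root, number it $\alpha_1$, and study the solutions close to it. Put
$$
d=d_1,\qquad c=\prod_{j=2}^n\tfrac32|\alpha_1-\alpha_j|.
$$
For a solution $(x,y)$ close to $\alpha_1$, define
\begin{equation}\label{defs}
E=\frac{cdy^n}2,\qquad\delta=\frac4{dy^2},\qquad K=E^2\delta^n.
\end{equation}
The powers of $y$ cancel in the last expression, so \emph{$K$ is the same for all solutions close to $\alpha_1$}. We write $E'$, $\delta'$, $\beta_i'$ for the quantities attached to a second solution $(x',y')$.

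\begin{lemma}\label{size}
If $(x,y)$ is close to $\alpha_1$, then $E>1$ and
\begin{equation}\label{diffs}
|\beta_i-\beta_j|\leq\delta,\qquad|\beta_1-\beta_j|\leq E\delta\qquad(i,j\geq2).
\end{equation}
Moreover $|D|\leq K^{n-1}$, and in particular $K\geq1$.
\end{lemma}

\begin{proof}
For $j\geq2$ we have $|x/y-\alpha_1|<\frac12|\alpha_1-\alpha_j|$, so
\begin{equation}\label{others}
\tfrac12|\alpha_1-\alpha_j|\leq|x/y-\alpha_j|\leq\tfrac32|\alpha_1-\alpha_j|.
\end{equation}
Since $\prod_{j=1}^n|x/y-\alpha_j|=y^{-n}$, it follows that
\begin{equation}\label{approx}
\frac1{cy^n}\leq\Bigl|\frac xy-\alpha_1\Bigr|\leq\frac{3^{n-1}}{cy^n}.
\end{equation}
The middle term is less than $d/2$, so $E>1$. By \eqref{approx}, $|\beta_1|\leq cy^{n-2}=E\delta/2$. By \eqref{others}, $|\beta_j|\leq\delta/2$ for $j\geq2$. This proves \eqref{diffs}, and Lemma \ref{beta} then gives $|D|\leq E^{2(n-1)}\delta^{n(n-1)}=K^{n-1}$.
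\end{proof}

\begin{lemma}\label{gap}
If $(x,y)$ and $(x',y')$ are distinct solutions close to $\alpha_1$ and $y\leq y'$, then
$$
E'\geq2^{-7n}KE^2.
$$
\end{lemma}

\begin{proof}
For $i=1$, the right side of \eqref{farey} is less than $d$, and by \eqref{approx} it is also at most $2\cdot3^{n-1}/(cy^n)$. These two bounds give
\begin{equation}\label{two}
\frac{y'}y\geq\frac\delta4\qquad\text{and}\qquad\frac{y'}y\geq\frac\delta4\cdot\frac E{3^{n-1}}.
\end{equation}
Using the first inequality $n-3$ times and the second three times, we obtain
$$
\frac{E'}E=\Bigl(\frac{y'}y\Bigr)^n\geq\frac{\delta^nE^3}{4^n\,27^{n-1}}\geq2^{-7n}KE,
$$
as required.
\end{proof}

\section{Pad\'e Approximation}\label{PA}

Lemma \ref{gap} forces close solutions apart. We will show that they cannot be far apart once $E$ is large compared with $K$. The next lemma constructs, as residues, homogeneous versions of the identities used in \cite{BeS}. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

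\begin{lemma}\label{pade}
Let $m$ be a positive integer, let $z_1,z_2,z_3$ be distinct complex numbers, and put
$$
A_1=z_2-z_3,\qquad A_2=z_3-z_1,\qquad A_3=z_1-z_2.
$$
There are two linearly independent vectors $(U_1,U_2,U_3)\in\mathbb{C}^3$, each of which satisfies
$$
U_1+U_2+U_3=0,\qquad U_i=A_i^{2m}P_i(A_1,A_2,A_3)\quad(i=1,2,3)
$$
for some homogeneous polynomials $P_i$ of degree $m$ with integer coefficients and length at most $2^{3m-1}$.
\end{lemma}

\begin{proof}
Let $g(z)=(z-z_1)(z-z_2)(z-z_3)$. The two vectors correspond to $t=1$ and $t=2$ in
$$
R_t(z)=\frac1{(z-z_t)g(z)^m},\qquad U_i=(A_1A_2A_3)^{2m}\operatorname*{Res}_{z=z_i}R_t(z).
$$
The residues have sum zero, since $R_t(z)=O(z^{-3m-1})$ at infinity.

Let $e_i$ be the order of the pole of $R_t$ at $z_i$, so that $e_1,e_2,e_3$ are $m+1,m,m$ in some order. For $\{i,j,k\}=\{1,2,3\}$, the binomial series gives
$$
\operatorname*{Res}_{z=z_i}R_t(z)=\sum_{\substack{p,q\geq0\\ p+q=e_i-1}}\binom{-e_j}p\binom{-e_k}q\frac1{(z_i-z_j)^{e_j+p}(z_i-z_k)^{e_k+q}}.
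$$
Here $z_i-z_j=\pm A_k$ and $z_i-z_k=\pm A_j$. The exponents $e_j+p$ and $e_k+q$ are at most $2m$ and have sum $3m$. Multiplication by $(A_jA_k)^{2m}$ therefore turns the right side into a homogeneous polynomial $P_i$ of degree $m$ with integer coefficients. Its length is the coefficient of $w^{e_i-1}$ in $(1-w)^{-e_j}(1-w)^{-e_k}$, namely $\binom{3m-1}{e_i-1}\leq2^{3m-1}$.

Suppose that the two vectors are dependent. The functions $R_1$ and $R_2$ are not proportional, so some linear combination $R\neq0$ of them has all its residues zero. Integrating the partial fraction expansion of $R$ gives a primitive $S$ that vanishes at infinity and has poles of order at most $m,m,m-1$ at $z_1,z_2,z_3$, and no others. Thus $S$ is a nonzero polynomial divided by a polynomial of degree $3m-1$. But $S'=O(z^{-3m-1})$ and $S(\infty)=0$ imply $S=O(z^{-3m})$, a contradiction.
\end{proof}

\begin{lemma}\label{TS}
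If $(x,y)$ and $(x',y')$ are close to $\alpha_1$ and $E'\geq E^8$, then
$$
E^2<(2^nK)^{13}.
$$
\end{lemma}

\begin{proof}
Since $E>1$, there is an integer $m\geq4$ with
\begin{equation}\label{choice}
E^{2m}\leq E'<E^{2m+2}.
\end{equation}
Apply Lemma \ref{pade} with $z_i=\beta_i$, and form $A_1',A_2',A_3'$ in the same way from $\beta_1',\beta_2',\beta_3'$. By Lemma \ref{beta}, all the $A_i$ and $A_i'$ are nonzero algebraic integers. Of the two vectors $(U_1,U_2,U_3)$, choose one that is not proportional to $(A_1',A_2',A_3')$. As $\sum U_i=\sum A_i'=0$, the three minors
$$
\Delta=U_1A_2'-U_2A_1'=U_2A_3'-U_3A_2'=U_3A_1'-U_1A_3'
$$
coincide. Hence $\Delta$ is a nonzero algebraic integer of $\mathbb{Q}(\alpha_1,\ldots,\alpha_n)$.

Let $G$ be the Galois group of this field over $\mathbb{Q}$. An element $\sigma\in G$ permutes the $\beta_i$ and the $\beta_i'$ exactly as it permutes the $\alpha_i$. We estimate $\sigma\Delta$ by \eqref{diffs}, distinguishing two cases.

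If $\alpha_1$ is not among $\sigma\alpha_1,\sigma\alpha_2,\sigma\alpha_3$, then $|\sigma A_i|\leq\delta$ and $|\sigma A_i'|\leq\delta'$ for $i=1,2,3$, so
$$
|\sigma\Delta|\leq(2\delta)^{3m}\delta'.
$$

If $\sigma\alpha_i=\alpha_1$ for some $i\leq3$, then $|\sigma A_i|\leq\delta$ and $|\sigma A_i'|\leq\delta'$ still hold for this $i$. For the other two indices $j$ we have $|\sigma A_j|\leq E\delta$ and $|\sigma A_j'|\leq E'\delta'$. Writing $\Delta=\pm(U_iA_j'-U_jA_i')$ and using \eqref{choice}, we get
$$
|\sigma\Delta|\leq2^{3m-1}\delta^{3m}\delta'\,(E^mE'+E^{3m})\leq(2\delta)^{3m}\delta'\cdot E^mE'.
$$

Since $F$ is irreducible, $G$ is transitive on the roots, so the second case occurs for exactly $3|G|/n$ elements $\sigma$. The norm of $\Delta$ is a nonzero rational integer. Therefore, by \eqref{defs} and \eqref{choice},
\begin{align*}
1\leq\prod_{\sigma\in G}|\sigma\Delta|^{n/|G|}&\leq\bigl((2\delta)^{3m}\delta'\bigr)^n(E^mE')^3\\
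&=2^{3mn}K^{3m+1}\frac{E'}{E^{3m}}<\frac{(2^nK)^{3m+1}}{E^{m-2}}.
\end{align*}
The lemma follows, because $K\geq1$ and $(3m+1)/(m-2)\leq13/2$ for $m\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{close}]
Suppose that seven distinct solutions are close to $\alpha_1$, and let $E_1\leq\cdots\leq E_7$ be their values of $E$. Lemma \ref{size} gives $E_1>1$ and $K>2^{111n}$. Thus $Q=2^{-7n}K$ exceeds $1$, and $E_{t+1}\geq QE_t^2$ by Lemma \ref{gap}. Consequently
$$
E_4>Q^7\qquad\text{and}\qquad E_7\geq E_4^8.
$$
Lemma \ref{TS}, applied to the fourth and seventh solutions, now gives
$$
(2^{-7n}K)^{14}<E_4^2<(2^nK)^{13}.
$$
This says that $K<2^{111n}$, a contradiction.
\end{proof}

The proof of Theorem \ref{main} is complete.

\medskip
\textbf{Remark.} For $n\geq9$ the same $D_0$ gives the bound $5r+4s-2$. Indeed, we may then use the second inequality of \eqref{two} nine times and the first $n-9$ times, to get $E'\geq2^{-17n}KE^8$. Four solutions close to $\alpha_1$ would satisfy $E_3>(2^{-17n}K)^9$ and $E_4\geq E_3^8$. Lemma \ref{TS} would then give $K^5<2^{319n}$, contrary to $K>2^{111n}$. So $6$ may be replaced by $3$ in Proposition \ref{close}.

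\end{document}
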